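\documentclass[centertags,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{cor}[thm]{Corollary}}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{exa}[thm]{Example}}

\newcommand{\proof}{{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill} $\Box$ \vspace{1ex}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
  {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
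\newcommand{\V}{\mathcal{V}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits}

\title{Hyperbolic ordinariness in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mochizuki asked whether every hyperbolic curve in odd characteristic
carries a nilpotent ordinary indigenous bundle. We prove that in
characteristic three this is so for every smooth curve of type $(g,r)$,
with at most finitely many types excepted. The main tool is a Bertini
theorem for logarithmic differential forms.\\[2ex]
2020 Mathematics Subject Classification: Primary 14G17, 14H10;
Secondary 14H40
\end{abstract}

The subject of this paper is an existence problem in $p$-adic
Teichm\"uller theory. Consider a smooth projective curve of genus $g$
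with $r$ marked points over an algebraically closed field $k$ of odd
characteristic $p$, where $2g-2+r>0$. The curve is called
{\sl hyperbolically ordinary} if it carries a nilpotent ordinary
indigenous bundle. Mochizuki (\cite{Mo1}) showed that such a bundle
determines a canonical lift of the curve to $W(k)$, analogous to the
Serre--Tate lift of an ordinary abelian variety. He also showed that the
general curve of each type $(g,r)$ is hyperbolically ordinary. Whether
{\sl every} curve has this property is one of the basic open questions
listed in \cite[Introduction, \S 2.1]{Mo2}.

The positive answers in the literature concern curves of small type.
Bouw and Wewers (\cite[\S 6]{BW}) treated type $(0,4)$. Hoshi treated
type $(1,1)$ for $p\leq 7$ (\cite{Ho2}) and, for $p=3$, projective
curves of genus two (\cite{Ho1}) and hyperelliptic curves of genus at
most five (\cite{Ho3}). He has also given an elementary computation of
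the number of nilpotent ordinary indigenous bundles on a general
projective curve in characteristic three (\cite{Ho4}). We know of no
result in the literature which covers all curves of a type with
$3g-3+r>3$, in any characteristic.

\bigskip\noindent
Our main result answers the question in characteristic three for all
but finitely many types.

\bigskip\noindent{\bf Theorem \ref{mainthm}} Let $(X,D)$ be a smooth
marked curve of type $(g,r)$ in characteristic $3$, with
$2g-2+r\geq 10^6$. Then $(X,D)$ is hyperbolically ordinary. More
precisely, it carries at least $6^g2^r/48$ pairwise nonisomorphic
nilpotent ordinary indigenous bundles.

\bigskip\noindent
Nothing is assumed about the $p$-rank of $X$, its gonality, or the
position of the marked points. The theorem is not a complete answer to
Mochizuki's question. It leaves open finitely many types for $p=3$, we
do not consider singular curves, and the method does not apply to
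$p\geq 5$. We have not optimized the constant $10^6$.

The starting point is Hoshi's description of nilpotent ordinary
indigenous bundles in characteristic three (\cite{Ho1}), which we adapt
to marked curves in \S \ref{indisec}. To produce such a bundle one needs
a line bundle $L$ of order at most two such that Frobenius is bijective
on $H^1(X,L)$, and an $L$-valued logarithmic differential form with only
simple zeros. We find suitable line bundles in \S \ref{linesec}, using
Raynaud's theta divisor (\cite{Ra}).

The main difficulty is the condition on the zeros. The logarithmic forms
make up a {\sl finite} vector space over $\FF_3$, so the classical
Bertini theorem says nothing about them. In \S \ref{zerosec} and
\S \ref{mainsec} we bound the number of forms with a multiple zero by a
sieve over the points of $X$. As in Poonen's Bertini theorem
(\cite{Po}), the points are divided into ranges. Here the degree of a
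point is replaced by the number of $\FF_3$-linear conditions imposed by
a multiple zero at it. We count the points imposing few conditions with
determinants that mix Hasse derivatives and Frobenius powers, a technique
of St\"ohr and Voloch (\cite{SV}). The key step is Lemma \ref{indeplem},
which shows that these determinants do not vanish identically.

\section{Indigenous bundles and logarithmic forms}\label{indisec}
In this section we reduce the problem to a statement on differential
forms. We recall Mochizuki's definitions in \S \ref{defsec}, introduce
the forms in \S \ref{formsec}, and attach indigenous bundles to them in
\S \ref{constrsec}.

\subsection{Definitions}\label{defsec}
From now on $k$ is algebraically closed of characteristic $3$. Let $X/k$
be a smooth projective connected curve of genus $g$, with Jacobian $J$
and canonical bundle $\Omega$. Let $D=x_1+\cdots+x_r$ be a reduced
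divisor, possibly zero. We put
\[
U=X\setminus D,\qquad d=2g-2+r,\qquad \tau=\Omega(D)^{-1},
\]
and write $F:X\to X$ for the absolute Frobenius. In this section we
assume $d>0$.

An {\sl indigenous bundle} on $(X,D)$ is a $\PP^1$-bundle $P\to X$ with
a connection $\nabla$ having logarithmic poles and nilpotent residues
along $D$, which admits a section $e$ whose Kodaira--Spencer map
$\tau\to e^\ast T_{P/X}$ is an isomorphism. The section $e$ is unique
(\cite[Chapter I, \S 2]{Mo1}). The $p$-curvature is a linear map
$\Psi:F^\ast\tau\to\Ad(P)$. Composing it with
$\Ad(P)\to e^\ast T_{P/X}\simeq\tau$ gives the {\sl square Hasse
invariant} $h\in H^0(X,\Omega(D)^{2})$.

\begin{defn}\label{orddef}
(\cite[Chapter II, \S\S 2--3]{Mo1}) An indigenous bundle is
{\sl nilpotent} if $\Psi$ takes nilpotent values. It is {\sl ordinary}
if the map $\tau\to\tau$, $\xi\mapsto h\xi^3$, induces a bijection on
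$H^1(X,\tau)$. The curve $(X,D)$ is {\sl hyperbolically ordinary} if it
carries an indigenous bundle with both properties.
\end{defn}

\subsection{Twisted logarithmic forms}\label{formsec}
For each $L\in J[2]$ we fix an isomorphism $L^2\simeq\OO_X$. \'Etale
locally, $L$ has a generator $\ell$ with $\ell^2=1$, unique up to sign.
We always use such generators, and we take $\ell=1$ if $L=\OO_X$. The
rules $a\ell\mapsto a^3\ell$ and
$\eta\otimes\ell\mapsto\C(\eta)\otimes\ell$ define a Frobenius map on
$L$ and a Cartier operator $\C$ on
\[
\LL:=\Omega(D)\otimes L.
\]
The {\sl logarithmic forms} are the elements of the $\FF_3$-vector space
\[
\Lambda=\Lambda(X,D,L):=\{\omega\in H^0(X,\LL)\mid \C\omega=\omega\}.
\]
A choice of $\ell$ at each $x_i$ defines residues, and
$\Res_{x_i}(\C\eta)^3=\Res_{x_i}\eta$. Hence logarithmic forms have
residues in $\FF_3$.

\begin{defn}
\begin{itemize}
\item[(a)] We call $L\in J[2]$ {\sl ordinary} if Frobenius is bijective
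on $H^1(X,L)$.
\item[(b)] We call $\omega\in\Lambda$ {\sl simple} if its divisor as a
section of $\LL$ is reduced and disjoint from $D$. In other words,
$\omega$ has nonzero residue at every $x_i$ and no multiple zero.
\end{itemize}
\end{defn}

\begin{lem}\label{Lambdalem}
Suppose that $L$ is ordinary.
\begin{itemize}
\item[(a)] We have $\Lambda\otimes_{\FF_3}k=H^0(X,\LL)$.
\item[(b)] If $L\neq\OO_X$, the residue map $\Lambda\to\FF_3^r$ is
surjective, with kernel of dimension $g-1$. If $L=\OO_X$, its image
consists of the vectors with sum zero, and its kernel has dimension $g$.
\end{itemize}
\end{lem}

\proof A section of $\LL$ killed by $\C$ has no residues, so it lies in
$H^0(X,\Omega\otimes L)$. On this space $\C$ is adjoint to Frobenius on
$H^1(X,L)$, hence injective. Thus $\C$ is a bijective semilinear
endomorphism of $H^0(X,\LL)$, and it has a basis of fixed vectors. This
is (a). Part (b) follows from (a), the Riemann--Roch theorem and the
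residue theorem. \Endproof

\subsection{A construction}\label{constrsec}
For $D=0$ the next proposition is due to Hoshi (\cite{Ho1}). The passage
from logarithmic forms to indigenous bundles on marked curves is studied
in \cite{BW}, and in terms of second order differential operators in
\cite[\S 2]{Bo}. We give a direct proof of what we need.

\begin{prop}\label{constrprop}
Let $L$ be ordinary and let $\omega\in\Lambda$ be simple. Then $(X,D)$
carries a nilpotent ordinary indigenous bundle with square Hasse
invariant $-\omega^2$. Its isomorphism class determines $L$, and
determines $\omega$ up to sign.
\end{prop}

\proof Consider the $k$-linear map of sheaves
\[
\D:\Omega(D)\to\Omega(D)^3,\qquad
\eta\mapsto\omega^2\otimes\eta-\C(\eta)^{\otimes3}.
\]
Let $t$ be a local parameter at a point of $X$. If the point is
unmarked, put $\partial=\dd/\dd t$ and $\kappa=0$. If it is marked, put
$\partial=t\,\dd/\dd t$ and $\kappa=1$. Let $\theta$ be the generator of
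$\Omega(D)$ dual to $\partial$. One checks on powers of $t$ that
\[
\C(y\theta)^{\otimes3}=(\kappa y-\partial^2y)\,\theta^3 .
\]
Writing $\omega=f\theta\otimes\ell$, we obtain
\begin{equation}\label{odeeq}
\partial^2f=\kappa f-f^3,\qquad
\D(y\theta)=(\partial^2y-uy)\,\theta^3,\quad\text{where } u=\kappa-f^2.
\end{equation}

Let $\E$ be the bundle of logarithmic $1$-jets of $\Omega(D)$. Locally
$\E=\OO_X^2$, the jet of $y\theta$ is $(y,\partial y)$, and the
subbundle $\Omega(D)^2\subset\E$ is $0\oplus\OO_X$. The formula
\[
\nabla_\partial(y,z)=(\partial y-z,\ \partial z-uy)
\]
defines a logarithmic connection which sends the jet of $\eta$ to
$\D(\eta)\in\Omega(D)\otimes\Omega(D)^2$. Since jets generate $\E$, this
property characterizes $\nabla$, so $\nabla$ is defined globally. The
subbundle $\Omega(D)^2$ gives a section of the associated $\PP^1$-bundle
whose Kodaira--Spencer map is an isomorphism. At a marked point $f=\pm1$,
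so $u=0$ and the residue of $\nabla$ is nilpotent. We have thus
constructed an indigenous bundle.

On $U$ we have $\partial^3=0$. Writing $f'=\partial f$ and using
(\ref{odeeq}), we find
\[
\Psi(\partial^{\otimes3})=\nabla_\partial^3=
\begin{pmatrix}-u'&-u\\-u''-u^2&u'\end{pmatrix}=
\begin{pmatrix}-ff'&f^2\\-f'^2&ff'\end{pmatrix}.
\]
This matrix has trace and determinant zero, so the bundle is nilpotent.
The upper right entry of $\nabla_\partial$ is $-1$ and that of
$\nabla_\partial^3$ is $f^2$. Hence $h=-\omega^2$. This determines the
divisor $E$ of $\omega$, hence $L\simeq\tau(E)$ and $\pm\omega$.

Multiplication by $\omega$ identifies $\tau$ with $L(-E)$. It turns
$\xi\mapsto\omega^2\xi^3$ into the restriction of the Frobenius of $L$.
So we must show that Frobenius is bijective on the middle term of the
exact sequence
\[
0\to H^0(E,L|_E)/H^0(X,L)\to H^1(X,L(-E))\to H^1(X,L)\to0.
\]
It is bijective on $H^0(E,L|_E)$ because $E$ is reduced, and hence also
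on the first term. It is bijective on the last term because $L$ is
ordinary. \Endproof

\begin{exa}
Let $X=\PP^1$, and let $D$ consist of $\infty$ and the four roots of
$t^4-1$. The forms
\[
\dd\log(t^4-1)=\frac{t^3\,\dd t}{t^4-1},\qquad
\dd\log\big((t^4-1)(t-1)\big)=\frac{(2t^3+t^2+t+1)\,\dd t}{t^4-1}
\]
are logarithmic and have nonzero residue at all five points. The first
has a triple zero, while the second is simple. In genus zero, the problem
is to choose the signs of the residues so as to avoid multiple zeros.
\end{exa}

\section{Ordinary line bundles}\label{linesec}
We now show that every curve has many ordinary line bundles, and that for
large $g$ many of them are in general position in a suitable sense. Let
$\Theta$ be a theta divisor on $J$ and put $B=F_\ast\OO_X/\OO_X$. We use
the following case of \cite[Th\'eor\`eme 4.1.1]{Ra}.

\begin{thm}[Raynaud]
Suppose that $g\geq2$. There is an effective divisor $\Theta_B$ on $J$,
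algebraically equivalent to $2\Theta$, whose support is the set of $L$
with $H^0(X,B\otimes L)\neq0$.
\end{thm}

For $L\in J[2]$, the sequence $0\to L\to F_\ast(L^3)\to B\otimes L\to0$
identifies $H^0(X,B\otimes L)$ with the kernel of Frobenius on
$H^1(X,L)$. Therefore $L$ is ordinary if and only if $L\notin\Theta_B$.
The next lemma uses a standard way of counting torsion points on a
divisor (compare \cite[\S 4.3]{Ra} and \cite{APS}).

\begin{lem}\label{thetalem}
Suppose that $g\geq 2$. There is a line bundle $\M$ on $J$, algebraically
equivalent to $2\Theta$, such that no nonzero section of $\M$ vanishes at
all ordinary $L\in J[2]$.
\end{lem}

\proof Translate $\Theta$ so that it contains no point of $J[2]$, and put
$\N=[2]^\ast\OO_J(\Theta)$. This bundle is algebraically equivalent to
$4\Theta$, so $h^0(\N)=4^g$. For $\alpha\in J[2]$, the divisor
$[2]^\ast(\Theta+\alpha)$ is cut out by a section $s_\alpha$ of $\N$.
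These $4^g$ sections are eigenvectors for the translation action of
$J[2]$. Their characters are distinct, since the Weil pairing is
nondegenerate. None of them vanishes on $J[2]$, so their restrictions to
$J[2]$ are linearly independent. Hence a section of $\N$ which vanishes
on $J[2]$ is zero. Take $\M=\N(-\Theta_B)$. \Endproof

\begin{prop}\label{lineprop}
\begin{itemize}
\item[(a)] At least $2^g$ elements of $J[2]$ are ordinary.
\item[(b)] Suppose that $g\geq2000$, and put $T=\lfloor g/5\rfloor$. Then
at least $\frac34\,2^g$ ordinary $L$ satisfy
\begin{equation}\label{geneq}
H^0(X,L(Tx))=0\qquad\text{for all }x\in X.
\end{equation}
\end{itemize}
\end{prop}

\proof For $g\geq 2$, part (a) follows from Lemma \ref{thetalem}, as
$h^0(\M)=2^g$. For $g\leq1$ it suffices to count the $L$ with
$H^1(X,L)=0$.

For (b), let $W\subset J$ be the set of classes
$\OO_X(y_1+\cdots+y_T-Tx)$. Condition (\ref{geneq}) says that
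$L\notin W$. The pullback of $\M$ to $X^T\times X$ has degree $2g$ in
each variable $y_i$ and degree $2gT^2$ in $x$. Choose subsets
$A,A'\subset X$ with $2g+T$ and $2gT^2+1$ elements, respectively.

Suppose that a section $s$ of $\M$ vanishes whenever $y_1,\ldots,y_T$ are
distinct points of $A$ and $x\in A'$. We claim that $s$ vanishes on $W$.
Indeed, we may free the variables $y_i$ one at a time. At each step at
least $2g+1$ points of $A$ are available for the variable in question, so
$s$ vanishes identically in this variable. Finally we free $x$ in the
same way.

Vanishing on $W$ therefore imposes at most
\[
(2gT^2+1)\binom{2g+T}{T}\leq g^3\Big(\frac{11}{10}\Big)^{2g}11^{T}
\leq g^3(1.96)^g\leq\frac14\,2^g
\]
conditions on $H^0(J,\M)$. The first inequality holds because
$\binom{2g+T}{T}(\frac{10}{11})^{2g}(\frac1{11})^T\leq1$. So the sections
vanishing on $W$ form a space of dimension at least $\frac34\,2^g$. By
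Lemma \ref{thetalem}, they are determined by their values at the ordinary
$L\notin W$. \Endproof

\section{Multiple zeros of logarithmic forms}\label{zerosec}
This section contains the estimates for the sieve. In \S \ref{taylorsec}
we prove that certain Taylor coefficients are linearly independent at a
general point. In \S \ref{smallsec} we count the points at which a
multiple zero imposes few conditions. In \S \ref{largesec} we bound the
number of forms with a multiple zero outside a fixed finite set.

Throughout the section, $L$ is ordinary and $Q=3^\sigma\geq3$. We assume
that
\begin{equation}\label{hypeq}
H^0(X,L(Qx-D))=0\qquad\text{for all }x\in X.
\end{equation}
By duality, $H^0(X,\LL)\to\LL/\LL(-Qx)$ is then surjective for every $x$.
In particular $d>0$.

\subsection{Taylor coefficients}\label{taylorsec}
Let $x\in U$, and let $t$ be a local parameter at $x$. Expand
$\omega\in\Lambda$ as
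\[
\omega=\sum_{j\geq1}a_j(\omega)\,t^{j}\,\frac{\dd t}{t}\otimes\ell .
\]
We view the $a_j$ as elements of the $k$-vector space
$\Hom_{\FF_3}(\Lambda,k)$. The equation $\C\omega=\omega$ says that
\begin{equation}\label{frobeq}
a_{3j}=a_j^3 .
\end{equation}
By (\ref{hypeq}) and Lemma \ref{Lambdalem}.(a), the coefficients
$a_1,\ldots,a_Q$ are linearly independent.

\begin{defn}
For $x\in U$, let $\Lambda_x=\ker a_1\cap\ker a_2\subset\Lambda$ be the
space of forms vanishing at least doubly at $x$. We write $c_x$ for its
codimension in $\Lambda$.
\end{defn}

By (\ref{frobeq}), all $a_{3^i}$ and $a_{2\cdot3^i}$ lie in the space
$\Hom_{\FF_3}(\Lambda/\Lambda_x,k)$, which has dimension $c_x$. Exactly
$2\sigma+1$ of these indices are at most $Q$. Hence
\begin{equation}\label{cxeq}
c_x\geq2\sigma+1\qquad\text{for all }x\in U.
\end{equation}

We also need the coefficients at the generic point. Let $K$ be the
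function field of a connected component of the \'etale double cover
defined by $L$. Choose a separating element $z\in k(X)$, and let
$\partial^{(l)}$ be the Hasse derivatives on $K$ with respect to $z$.
Write $\omega=f_\omega\,\dd z\otimes\ell$ with $f_\omega\in K$, and
define
\[
A_j\in\Hom_{\FF_3}(\Lambda,K),\qquad
A_j(\omega)=\partial^{(j-1)}f_\omega .
\]
Above a general point $x$, the $A_j$ specialize to the $a_j$ for the
parameter $t=z-z(x)$. Thus a finite set of the $A_j$ is linearly
independent over $K$ if and only if the corresponding $a_j$ are
independent at a general point. In particular, $A_1,\ldots,A_Q$ are
independent. Moreover,
\[
A_{3j}=A_j^3,\qquad \partial^{(l)}A_j=\binom{j-1+l}{l}A_{j+l}.
\]
The next lemma extends the independence to a sparse set of indices which
reaches far beyond $Q$.

\begin{lem}\label{indeplem}
Let $q=3^s$ with $1\leq s\leq\sigma$. Let $n\geq\sigma$ be an integer
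with $2(n-\sigma)+1<Q/q$, and put
\[
S=\{1,2,\ldots,q\}\cup\{3^i,\ 2\cdot3^i\mid 0\leq i\leq n\}.
\]
Then the $A_j$ with $j\in S$ are linearly independent over $K$.
\end{lem}

\proof Suppose not, and choose a nontrivial relation
$\sum_{j\in S}\alpha_jA_j=0$ whose largest index is minimal. Some index
prime to $3$ occurs in it. Otherwise the corresponding $A_{j/3}$ would be
dependent as well, since the minors formed from the $A_j$ are the cubes
of those formed from the $A_{j/3}$. As $j/3\in S$, this would contradict
minimality. Let $j_0$ be the largest index prime to $3$ with
$\alpha_{j_0}\neq0$. Then $j_0<q$.

Let $V$ be the $K$-span of the $A_j$ with $j\in S$ and $j>Q$. There are
$2(n-\sigma)+1$ such indices, so $\dim V<Q/q$. Each of them is divisible
by $Q$, so these $A_j$ take values in the field of $Q$th powers of $K$.
For $l<Q$ the operator $\partial^{(l)}$ is linear over this field. Hence
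$\partial^{(l)}V\subset V$.

The element $\rho=\sum_{j\in S,\,j\leq Q}\alpha_jA_j$ lies in $V$.
Therefore, for $0\leq i<Q/q$, so does
\[
\rho_i:=\partial^{(iq)}\rho=\sum_{j\in S,\,j\leq Q}\ \sum_{l=0}^{iq}
\binom{j-1+l}{l}\,\partial^{(iq-l)}(\alpha_j)\,A_{j+l}.
\]
The binomial coefficient is nonzero in $k$ only if there is no carry when
$j-1$ and $l$ are added in base $3$. This has two consequences. First,
$j+l\leq Q$, since $j-1$ and $l$ are both less than $Q$. Second, if
$3\mid j$ then $3\mid l$.

So $\rho_i$ is a combination of $A_1,\ldots,A_Q$, and only the terms with
$j\leq j_0$ contribute to indices prime to $3$. The coefficient of
$A_{j_0+iq}$ in $\rho_i$ is $\binom{j_0-1+iq}{iq}\alpha_{j_0}$, which
equals $\alpha_{j_0}$ by Lucas' theorem. It follows that $j_0+iq$ is the
largest index prime to $3$ occurring in $\rho_i$. These indices are
distinct and $A_1,\ldots,A_Q$ are independent. Hence the $Q/q$ elements
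$\rho_i$ of $V$ are independent, which contradicts $\dim V<Q/q$.
\Endproof

\subsection{Points imposing few conditions}\label{smallsec}
We count points by means of the following elementary lemma.

\begin{lem}\label{countlem}
Let $\varphi:\OO_X^N\to\V$ be a map of vector bundles.
\begin{itemize}
\item[(a)] If $\varphi$ is generically surjective, it fails to be
surjective at no more than $\deg\V$ points.
\item[(b)] Suppose that $\varphi$ is generically injective, and that $\V$
is an iterated extension of line bundles whose degrees are bounded by
nonnegative numbers $e_1,e_2,\ldots$. Then $\varphi$ fails to be
injective on the fibre at no more than $\sum e_i$ points.
\end{itemize}
\end{lem}

\proof In (a), a nonzero maximal minor is a section of $\det\V$ which
vanishes at all points in question. In (b), the points in question are
the zeros of a nonzero section of $\bigwedge^N\V$. This bundle has a
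filtration by subbundles whose quotients are line bundles of degree at
most $\sum e_i$. Project the section to the quotient of the smallest
step containing it. \Endproof

Let $\PPP$ be the usual bundle of $1$-jets of $\LL$. It is an extension
of $\LL$ by $\LL\otimes\Omega$. These line bundles have degrees $d$ and
$d+2g-2\leq2d$. Taking jets and pulling back gives an additive map
$\Lambda\to H^0(X,F^{i\ast}\PPP)$, and hence a map
$\Lambda\otimes_{\FF_3}\OO_X\to F^{i\ast}\PPP$. On the fibre at $x\in U$
it has coordinates $a_1^{3^i}$ and $a_2^{3^i}$.

\begin{prop}\label{smallprop}
Let $q=3^s$ with $1\leq s\leq\sigma$, and let $n\geq\sigma$ satisfy
$2(n-\sigma)+1<Q/q$. Then
\[
\#\{x\in U\mid c_x\leq2n\}\leq
d\Big(\frac q2+\frac{9\cdot3^n}{2q}\Big).
\]
\end{prop}

\proof Every $\omega\in\Lambda$ is also a global section of
$F^s_\ast\LL$. We therefore obtain a map
\[
\varphi:\Lambda\otimes_{\FF_3}\OO_X\to
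\V:=F^s_\ast\LL\oplus\bigoplus_{i=1}^{n-s}F^{i\ast}\PPP .
\]
Near $x\in U$, the bundle $F^s_\ast\LL$ has the basis
$t^{j-1}\dd t\otimes\ell$ with $1\leq j\leq q$. In this basis the
coordinates of $\omega$ at $x$ are $a_j(\omega)^{1/q}$. Raising all
coordinates of $\varphi$ to the $q$th power, we see that $\varphi$ is
surjective at $x$ if and only if the $a_j$ with
\[
j\in\{1,\ldots,q\}\cup\{3^i,\ 2\cdot3^i\mid s<i\leq n\}
\]
are linearly independent. By Lemma \ref{indeplem}, this holds at a
general point.

The displayed set contains $2n+1$ indices of the form $3^i$ or
$2\cdot3^i$, namely all those with $0\leq i\leq n$ except $2q$. Hence
$\varphi$ is not surjective at $x$ if $c_x\leq2n$. By Lemma
\ref{countlem}.(a), the number of such points is at most $\deg\V$.

Since $F^s_\ast$ preserves Euler characteristics,
$\deg F^s_\ast\LL=d+(q-1)(g-1)\leq d(q+1)/2$. The other summands have
total degree at most $3d(3+\cdots+3^{n-s})=\frac92d(3^{n-s}-1)$. Adding
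these bounds proves the proposition. \Endproof

\begin{cor}\label{sumcor}
Write $Q=qM$, where $q,M\geq3$ are powers of $3$. Then every finite set
$\Sigma\subset U$ satisfies
\[
\sum_{x\in\Sigma}3^{-c_x}\leq
\frac dQ\Big(\frac3{16M}+\frac{27}{4q}\Big)+
\frac{|\Sigma|\,3^{2-M}}{Q^2}.
\]
\end{cor}

\proof Proposition \ref{smallprop} applies for
$\sigma\leq n\leq n_1:=\sigma+(M-3)/2$. By (\ref{cxeq}), a point with
$c_x\leq2n_1$ has $c_x\in\{2n-1,2n\}$ for some $n$ with
$\sigma<n\leq n_1$. These points contribute at most
\[
\sum_{n>\sigma}3^{1-2n}\,d\Big(\frac q2+\frac{9\cdot3^n}{2q}\Big)
=d\Big(\frac{3q}{16Q^2}+\frac{27}{4qQ}\Big).
\]
Every other point has $c_x\geq2n_1+1=2\sigma+M-2$. \Endproof

\subsection{The remaining points}\label{largesec}
At a general point $x$ one has $\Lambda_x=0$, so we cannot simply sum
over all points. Outside a suitable finite set we count forms instead,
one coset at a time.

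\begin{prop}\label{largeprop}
Let $m$ be an integer with $\sigma<m\leq Q/6$, and fix a basis of
$\Lambda$. There exist a subspace $H\subset\Lambda$, spanned by $2m$ of
the basis vectors, and a set $\Sigma\subset U$ such that
\begin{itemize}
\item[(a)] $|\Sigma|\leq\frac32\,d\,3^m$,
\item[(b)] every coset of $H$ contains at most $\frac92\,d\,3^m$ elements
of $\bigcup_{x\in U\setminus\Sigma}\Lambda_x$.
\end{itemize}
\end{prop}

\proof Put $\PPP_m=\bigoplus_{i=0}^{m-1}F^{i\ast}\PPP$. Lemma
\ref{indeplem}, with $q=3$ and $n=m-1$, shows that
$\Lambda\otimes\OO_X\to\PPP_m$ is generically surjective. We may
therefore choose $2m$ basis vectors whose span $H$ gives a generically
bijective map $H\otimes\OO_X\to\PPP_m$. Let $\Sigma$ be the set of points
of $U$ where this map is not bijective. Then
$|\Sigma|\leq\deg\PPP_m\leq\frac32d(3^m-1)$, which proves (a).

For $x\in U\setminus\Sigma$ we have $H\cap\Lambda_x=0$, so a coset of $H$
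meets $\Lambda_x$ in at most one element. For the coset $H$ itself, this
element is always $0$. Consider a coset $\omega_0+H\neq H$, and put
$H'=H+\FF_3\omega_0$. It suffices to bound the number of $x\in U$ with
$H'\cap\Lambda_x\neq0$.

We claim that $H'\otimes\OO_X\to\PPP_{m+1}$ is generically injective. Let
$V_i\subset\Hom_{\FF_3}(H',K)$ be the $K$-span of the $A_1^{3^j}$ and
$A_2^{3^j}$ with $0\leq j<i$. By the choice of $H$ we have
$\dim V_m=2m$. Suppose that $V_{m+1}=V_m$. Then $V_m$ is stable under
cubing, so it contains all $A_1^{3^j}$. But $A_1:H'\to K$ is injective,
so $A_1,A_1^3,\ldots,A_1^{3^{2m}}$ are independent, by the nonvanishing
of the Moore determinant. This is a contradiction. Hence
$\dim V_{m+1}=2m+1=\dim H'$, as claimed.

If $H'\cap\Lambda_x\neq0$, the map $H'\otimes\OO_X\to\PPP_{m+1}$ is not
injective on the fibre at $x$. By Lemma \ref{countlem}.(b), this happens
for at most $3d(1+3+\cdots+3^m)<\frac92\,d\,3^m$ points. \Endproof

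\section{Hyperbolic ordinariness}\label{mainsec}
We now combine the results of the previous sections. In
\S \ref{bertinisec} we prove the Bertini theorem for logarithmic forms,
and in \S \ref{endsec} we deduce the main theorem.

\subsection{A Bertini theorem}\label{bertinisec}
A simple form must have residue $\pm1$ at every marked point. Such forms
make up only a small part of $\Lambda$ when $r$ is large. To apply the
estimates of \S \ref{zerosec} to them, we use a Fourier argument of the
kind familiar from the Littlewood--Offord problem (\cite{Ha}).

\begin{thm}\label{bertinithm}
Suppose that $d\geq10^6$, and let $L$ be ordinary. If $g/5>r/3$, suppose
moreover that $L$ satisfies (\ref{geneq}).
\begin{itemize}
\item[(a)] The space $\Lambda$ contains at least $\frac16\,2^r3^{g-1}$
simple forms.
\item[(b)] Among the forms in $\Lambda$ with nonzero residue at every
marked point, the proportion which are not simple is $O(d^{-1/2})$, with
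an absolute implied constant.
\end{itemize}
\end{thm}

\proof Let $Q=3^\sigma$ be the largest power of $3$ not exceeding
$\max(g/5,r/3)$. Then $g<15Q$ and $r<9Q$, so $d<39Q$. As $d\geq10^6$,
this forces $\sigma\geq10$. Put $M=3^{\lfloor\sigma/2\rfloor-1}$ and
$q=Q/M$. We have
\begin{equation}\label{pareq}
M\geq81,\qquad 9M\leq q\leq27M,\qquad d<39Q\leq1053M^2,\qquad
\sigma<M\leq Q/6 .
\end{equation}

If $g/5>r/3$, then (\ref{geneq}) implies that $L\neq\OO_X$ and that
(\ref{hypeq}) holds for $(X,I,L)$, for every subset $I\subset D$.
Otherwise $r\geq3Q$, and for degree reasons (\ref{hypeq}) holds for
$(X,I,L)$ whenever $|I|>Q$. In both cases it holds for $I=D$.

\smallskip
{\sl Step 1: a random form.} Put $r'=r$ if $L\neq\OO_X$, and $r'=r-1$ if
$L=\OO_X$. By Lemma \ref{Lambdalem}, there is a basis
$\omega_1,\ldots,\omega_N$ of $\Lambda$ such that
$\Res_{x_j}\omega_i=\delta_{ij}$ for $i,j\leq r'$, and such that the
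$\omega_i$ with $i>r'$ form a basis of the forms in $\Lambda$ without
poles. Let
\[
\omega=\sum_{i=1}^N\epsilon_i\omega_i,
\]
where the $\epsilon_i$ are independent, uniform on $\{\pm1\}$ for
$i\leq r'$, and uniform on $\FF_3$ for $i>r'$. Then $\omega$ is uniformly
distributed on the set of forms with nonzero residue at
$x_1,\ldots,x_{r'}$. This set has at least $2^r3^{g-1}$ elements. We
shall show that
\begin{equation}\label{goaleq}
\Prob\Big(\omega\in\bigcup_{x\in U}\Lambda_x\Big)\leq\frac{40}{M}.
\end{equation}

This implies the theorem. Indeed, if $L\neq\OO_X$, all residues of
$\omega$ are nonzero. If $L=\OO_X$, then $r\geq3Q$, and the residue at
$x_r$ vanishes with probability
$\frac13(1+2(-\frac12)^{r-1})\leq\frac13+2^{1-r}$. In either case
$\omega$ is simple with probability at least
$1-\frac{40}{81}-\frac13-2^{1-3Q}>\frac16$. This gives (a), and (b)
follows since $M>(d/1053)^{1/2}$.

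\smallskip
{\sl Step 2: points outside $\Sigma$.} Let $H$ and $\Sigma$ be as in
Proposition \ref{largeprop}, for $m=M$ and the basis just chosen. Fix the
$\epsilon_i$ with $\omega_i\notin H$. Then $\omega$ lies in a fixed coset
of $H$, and takes each value with probability at most $2^{-2M}$. Hence
\begin{equation}\label{outeq}
\Prob\Big(\omega\in\bigcup_{x\in U\setminus\Sigma}\Lambda_x\Big)
\leq\frac92\,d\,\Big(\frac34\Big)^M .
\end{equation}

\smallskip
{\sl Step 3: points in $\Sigma$.} Let $I\subset D$ be a random subset
which contains each of $x_1,\ldots,x_{r'}$ independently with probability
$1/2$, and which contains $x_r$ if $L=\OO_X$. The subspace
$\Lambda_I:=\Lambda(X,I,L)$ is spanned by the $\omega_i$ with $i>r'$ and
the $\omega_i$ with $i\leq r'$, $x_i\in I$. Let $c_x(I)$ be the
codimension of $\Lambda_I\cap\Lambda_x$ in $\Lambda_I$. We claim that
\begin{equation}\label{fouriereq}
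\Prob(\omega\in\Lambda_x)\leq\EE\,3^{-c_x(I)}\qquad\text{for all }x\in U.
\end{equation}

Let $\chi$ be a complex character of $\Lambda$ which is trivial on
$\Lambda_x$. The expectation of $\chi(\epsilon_i\omega_i)$ is $1$ if
$\chi(\omega_i)=1$. Otherwise it is $-1/2$ for $i\leq r'$, and $0$ for
$i>r'$. By independence, $|\EE\,\chi(\omega)|$ equals the probability
that $\chi$ is trivial on $\Lambda_I$. For given $I$, the proportion of
the characters $\chi$ which are trivial on $\Lambda_I$ is $3^{-c_x(I)}$.
Since $\Prob(\omega\in\Lambda_x)$ is the average of $\EE\,\chi(\omega)$
over all $\chi$, this proves (\ref{fouriereq}).

If (\ref{hypeq}) holds for $(X,I,L)$, we apply Corollary \ref{sumcor} to
this triple and the set $\Sigma$, noting that $2g-2+|I|\leq d$. If it
fails, we use the trivial bound $3^{-c_x(I)}\leq1$. Failure requires
$r\geq3Q$ and $|I|\leq r/3$. By Hoeffding's inequality, it has
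probability at most $e^{-r/18}\leq e^{-Q/6}$. Summing (\ref{fouriereq})
over $\Sigma$, we get
\begin{equation}\label{ineq}
\Prob\Big(\omega\in\bigcup_{x\in\Sigma}\Lambda_x\Big)\leq
\frac dQ\Big(\frac3{16M}+\frac{27}{4q}\Big)
+\frac{|\Sigma|\,3^{2-M}}{Q^2}+|\Sigma|\,e^{-Q/6}.
\end{equation}

\smallskip
{\sl Step 4: conclusion.} By (\ref{pareq}), the first term on the right
of (\ref{ineq}) is at most
$\frac{39}{M}(\frac3{16}+\frac34)<\frac{37}M$. We have
$|\Sigma|\leq\frac32d\,3^M$ and $Q\geq9M^2$. So the other two terms of
(\ref{ineq}) and the right side of (\ref{outeq}) are at most
\[
\frac{59}{M^2},\qquad 1580\,M^2\,3^Me^{-3M^2/2},\qquad
4739\,M^2\Big(\frac34\Big)^M,
\]
respectively. For $M\geq81$, each of these is less than $1/M$. For the
last one, note that $M^3(3/4)^M$ decreases in this range and that
$(3/4)^{81}<10^{-10}$. This proves (\ref{goaleq}). \Endproof

\subsection{The main theorem}\label{endsec}
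It remains to choose $L$ and to count.

\begin{thm}\label{mainthm}
Let $(X,D)$ be a smooth marked curve of type $(g,r)$ over an
algebraically closed field of characteristic $3$, with
$2g-2+r\geq10^6$. Then $(X,D)$ is hyperbolically ordinary. More
precisely, it carries at least $6^g2^r/48$ pairwise nonisomorphic
nilpotent ordinary indigenous bundles.
\end{thm}

\proof If $g/5>r/3$, then $d<13g/5$, so $g\geq2000$. Proposition
\ref{lineprop} therefore shows that, in all cases, at least
$\frac34\,2^g$ elements $L\in J[2]$ satisfy the hypotheses of Theorem
\ref{bertinithm}. Each of them has at least $\frac16\,2^r3^{g-1}$ simple
forms. By Proposition \ref{constrprop}, the pairs $(L,\pm\omega)$ give
pairwise nonisomorphic nilpotent ordinary indigenous bundles. Their
number is at least
\[
\frac34\,2^g\cdot\frac16\,2^r3^{g-1}\cdot\frac12=\frac{6^g2^r}{48}.
\]
\Endproof

Let $\N^{\rm ord}_{g,r}$ be the stack over $\FF_3$ of smooth marked
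curves with a nilpotent ordinary indigenous bundle, and let $\M_{g,r}$ be
the moduli stack of smooth marked curves. The theorem says that
Mochizuki's \'etale map $\N^{\rm ord}_{g,r}\to\M_{g,r}$ is surjective for
$2g-2+r\geq10^6$. Consequently every curve of such a type admits a
canonical lift to $W(k)$ in the sense of \cite[Chapter III]{Mo1}. For
curves of arbitrary type we obtain the following.

\begin{cor}
Let $(X,D)$ be a smooth marked curve in characteristic $3$ with
$2g-2+r>0$.
\begin{itemize}
\item[(a)] Let $Y\to X$ be a connected tame cover of degree at least
$10^6$ which is \'etale outside $D$. Then $Y$, marked by the points above
$D$, is hyperbolically ordinary.
\item[(b)] The curve $(X,D)$ becomes hyperbolically ordinary after
marking any $10^6$ or more further points.
\end{itemize}
\end{cor}

\proof In (a), the Riemann--Hurwitz formula shows that $2g-2+r$ is
multiplied by the degree of the cover. In (b), it increases by the number
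of new points. Now apply Theorem \ref{mainthm}. \Endproof

\end{document}
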